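# A short proof of the positive mass theorem for ALF and ALG manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Shi and Zhu proved a positive mass theorem for manifolds of dimension at most seven with an end modelled on $\mathbb R^d\times S^1$ or $\mathbb R^d\times T^2$, under a condition on the fundamental group. We give a short proof that treats Schwarzschild and conical ends together and yields the inequality and its rigidity at once. We cut off the metric and close up the manifold by reflections. A single Poincaré inequality then absorbs the cut-off error, first in the conformal Laplacian and then in Bochner's formula.

## 1. Introduction

### The theorem

Let $k\in\{1,2\}$, $d\ge2$ and $n=d+k$. Let $(T,g_T)$ be a flat $k$-torus, and write $r=|x|$ on $\mathbb R^d$. For $m\in\mathbb R$ and large $r$, put
$$
g_m=\frac{\mathrm dr^2}{1-2mr^{2-d}}+r^2g_{S^{d-1}}+g_T, \tag{1}
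$$
where $m<\frac12$ if $d=2$. Thus $g_0$ is the flat product metric.

Let $(M^n,g)$ be a smooth, connected, complete Riemannian manifold without boundary, not necessarily orientable. Assume that the complement of a compact set is identified with $\{r>r_0\}\times T$, and that on this end
$$
g=g_m+\sigma,\qquad |\sigma|+r|\partial\sigma|+r^2|\partial^2\sigma|=O(r^{-\mu}),\qquad \mu>d-2. \tag{2}
$$
The norms and derivatives here are those of $g_0$. Let $\iota:T\to M$ be the inclusion of a fibre $\{x\}\times T$ of the end. Its homotopy class does not depend on $x$.

**Theorem.** *Suppose that $n\le7$, that the scalar curvature satisfies $R_g\ge0$, and that either*

- *$k=1$ and $\iota$ is not null-homotopic (the ALF case), or*
- *$k=2$ and $\iota_*:\pi_1(T)\to\pi_1(M)$ is injective (the ALG case).*

*Then $m\ge0$. Moreover, $m=0$ if and only if $(M,g)$ is isometric to $\mathbb R^d\times T$.*

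This contains all cases of the main theorem of Liu, Shi and Zhu [LSZ, Theorem 1.2].

- For $d\ge3$, the substitution $r=s\left(1+\frac{m}{2s^{d-2}}\right)^{2/(d-2)}$ turns (1) into their Schwarzschild model of mass $m$, namely $\left(1+\frac{m}{2s^{d-2}}\right)^{4/(d-2)}(\mathrm ds^2+s^2g_{S^{d-1}})+g_T$.
- For $d=2$, put $\beta=\sqrt{1-2m}$ and $r=\beta s$. Then (1) becomes their conical model $\mathrm ds^2+\beta^2s^2\mathrm d\phi^2+g_T$. The inequality $m\ge0$ says that the cone angle $2\pi\beta$ is at most $2\pi$.

Both substitutions preserve the decay condition. In [LSZ] it is assumed that $\mu>2d-4$ for $d\ge3$, and that $\mu>1$ for $d=2$. These conditions imply $\mu>d-2$.

### Previous proofs

The proof in [LSZ] flattens the end by solving the parabolic quasi-spherical equation, and then smooths the resulting corners. Its topological part uses explicit covering spaces, Schoen–Yau descent, area minimization in isotopy classes and a systolic inequality. Rigidity is proved separately, using barriers, Ricci flow on the noncompact manifold and Minerbe's analysis [M]. That part assumes decay of four derivatives of $\sigma$.

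Chen, Liu, Shi and Zhu [CLSZ] proved more general theorems, allowing other flat fibres, additional ends and, for $d\ge3$, general asymptotics of order greater than $(d-2)/2$. They use soap bubbles in covering spaces. For $d\ge3$ they also use weighted Sobolev inequalities and a density theorem, and for $d=2$ a separate quasi-spherical construction. For $d\ge3$, Dai and Sun [DS] reduce the theorem to a compact problem by means of weighted spaces and asymptotics of the Green function. Khuri and Wang [KW] prove a related theorem under a different topological hypothesis.

### What is new

The contribution of this paper is the proof; we do not pursue the extra generality of [CLSZ]. There are three simplifications.

1. **The metric is simply cut off.** We do not try to keep $R\ge0$ while flattening the end. The mass contributes a term of favourable sign, and the remaining error is controlled by integrating along rays. No equation is solved on a noncompact manifold.
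2. **The manifold is closed up by reflection.** Unlike the manifold obtained by identifying opposite faces of a cube, the reflected manifold folds back into $M$. The hypothesis on $\pi_1(M)$ therefore applies directly, also when $d=2$.
3. **Inequality and rigidity are one argument.** We show that $m\le0$ forces $M$ to be the flat product. The same estimate gives both Ricci-flatness and the splitting, and it needs only two derivatives of $\sigma$.

Several ideas are borrowed. Reduction to a closed manifold is due to Lohkamp [L]. Gromov [G] reflected cubes to study scalar curvature, and the folding retraction is familiar from Davis's reflection trick [D]. Intersecting the output of the descent with a flat hypersurface is the idea of [LSZ]. The deformation in the Ricci direction is due to Bourguignon, and we use it in Kazdan's localized form [K]. Bochner's formula is used for mass rigidity in [B, M]. A related cut-off argument for asymptotically Euclidean metrics with fast decay appears in [CLW].

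### Results used

Apart from textbook material, we use two classical theorems about closed manifolds. We abbreviate positive scalar curvature to PSC.

**(SY) Schoen–Yau descent** ([SY]; see also [S]). *Let $X^n$, $n\le7$, be a closed oriented manifold with a PSC metric, and let $\alpha_1,\dots,\alpha_j\in H^1(X;\mathbb Z)$ with $j\le n-2$. Then $[X]\frown(\alpha_1\smile\dots\smile\alpha_j)$ is represented by a smooth map from a closed oriented, possibly disconnected, $(n-j)$-manifold that admits a PSC metric.*

**(GL)** *The fundamental group of a closed connected orientable $3$-manifold with a PSC metric has a free subgroup of finite index.*

The second statement is a standard form of the theorem of Gromov and Lawson [GL, Theorem 8.1] that such a manifold has no aspherical prime factor. Its fundamental group is then a free product of finitely many finite or infinite cyclic groups, and so has a free (possibly trivial) subgroup of finite index.

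## 2. Cutting off the metric

After increasing $r_0$, we may assume that $r_0\ge1$ and that $g$ is uniformly equivalent to $g_0$ on the end. For $s>r_0$ and large $L$, set
$$
M_s=M\setminus\{r>s\},\qquad A_L=\{L\le r\le2L\},\qquad Q_L=M\setminus\{\max_i|x^i|>3L\}.
$$
These sets are compact and connected. Constants $C$ never depend on $L$.

Formula (1) also makes sense when $m$ is a function of $r$. Put $V=1-2m(r)r^{2-d}$. The warped product $V^{-1}\mathrm dr^2+r^2g_{S^{d-1}}$ has radial sectional curvature $-V'/2r$ and tangential sectional curvature $(1-V)/r^2$. Hence, with $\nu$ the unit radial vector, the metric $g_{m(r)}$ satisfies
$$
R=2(d-1)m'r^{1-d},\qquad \operatorname{Ric}(\nu,\nu)=(d-1)\big(m'r^{1-d}-(d-2)mr^{-d}\big). \tag{3}
$$

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Define a smooth metric $g^L$ on $M$ by setting $g^L=g$ on $M_L$ and
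$$
g^L=g_{m\chi(r/L)}+\chi(r/L)\,\sigma\qquad\text{for } r\ge L.
$$
It equals $g_0$ for $r\ge2L$.

**Lemma 1.** *Suppose $m\le0$. Then $R_{g^L}\ge-CL^{-\mu-2}$ on $A_L$. If also $(d-2)m=0$, then $\operatorname{Ric}_{g^L}\ge-CL^{-\mu-2}g^L$ on $A_L$.*

*Proof.* Let $\bar g=g_{m\chi(r/L)}$. On $A_L$ this metric is uniformly equivalent to $g_0$. For $j\le2$ we have $\partial^j\bar g=O(L^{-j})$ and $\partial^j(g^L-\bar g)=O(L^{-\mu-j})$. So the curvatures of $g^L$ and $\bar g$ differ by $O(L^{-\mu-2})$.

The function $m\chi(r/L)$ is nondecreasing, so $R_{\bar g}\ge0$ by (3). If $m=0$, then $\bar g$ is flat. If $d=2$, then $\bar g$ is the product of a surface and a flat torus, so $R_{\bar g}\ge0$ implies $\operatorname{Ric}_{\bar g}\ge0$. ∎

The next lemma absorbs errors of this size. Put
$$
\varepsilon_L=L^{d-2-\mu}\log L .
$$
Since $\mu>d-2$, we have $\varepsilon_L\to0$ as $L\to\infty$.

**Lemma 2.** *Fix $K=M_s$ with $s\ge r_0+1$. For large $L$ and every Lipschitz function $u$ on $Q_L$,*
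$$
L^{-\mu-2}\int_{A_L}u^2\le C\varepsilon_L\Big(\int_Ku^2+\int_{Q_L}|\nabla u|^2\Big). \tag{4}
$$
*Here one may use any metrics that are equivalent to $g$ uniformly in $L$, such as $g^L$.*

*Proof.* It suffices to work on the end with the metric $g_0$. Restrict $u$ to a ray $t\mapsto(t\theta,y)$, where $(\theta,y)\in S^{d-1}\times T$. For $r\in[L,2L]$ and $\rho\in(r_0,r_0+1)$, the Cauchy–Schwarz inequality gives
$$
u(r)^2\le2u(\rho)^2+2\int_{r_0}^{2L}t^{1-d}\,\mathrm dt\int_{r_0}^{2L}|\partial_tu|^2\,t^{d-1}\,\mathrm dt .
$$
The first integral is at most $\log 2L$. Multiply by $r^{d-1}$ and integrate over $r,\rho,\theta,y$. This gives
$$
\int_{A_L}u^2\le CL^d\Big(\int_Ku^2+\log L\int_{Q_L}|\nabla u|^2\Big),
$$
which implies (4). ∎

## 3. Closing up by reflection

Double $Q_L$ along its two faces $x^1=\pm3L$. Double the result along the faces $x^2=\pm3L$, and continue through $x^d$. This produces a space $X_L$ made of $2^d$ copies of $Q_L$, together with a continuous *folding map*
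$$
F:X_L\to Q_L\subset M
$$
that is the identity on each copy.

The same construction applied to $[-3L,3L]^d\times T$ gives the flat torus $\mathbb T^d\times T$, where $\mathbb T^d=\mathbb R^d/12L\mathbb Z^d$. Thus $X_L$ is this torus with $2^d$ disjoint tubes replaced by copies of $M_{2L}$. In particular, $X_L$ is a smooth closed manifold. Any smooth metric on $Q_L$ that equals $g_0$ for $r\ge2L$ induces a smooth metric on $X_L$.

Let $S_i=F^{-1}(\{x^i=3L\})$. These are coordinate tori $\mathbb T^{d-1}\times T$ in the unchanged part of $\mathbb T^d\times T$. They meet transversally, and $S_1\cap\dots\cap S_d$ is a single fibre $T$.

**Lemma 3.** *Under the hypotheses of the theorem, $X_L$ admits no PSC metric.*

*Proof.* Suppose it does. Let $X$ be $X_L$ if this is orientable, and its orientation cover otherwise. The unchanged part of the torus is orientable, so it lifts diffeomorphically to $X$. Using one such lift, we regard the $S_i$ as hypersurfaces of $X$. We still write $F$ for the resulting map $X\to M$.

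Apply (SY) to the Poincaré duals of $S_1,\dots,S_{d-1}$. We obtain a closed oriented PSC manifold $Y^{k+1}$ and a smooth map $\psi:Y\to X$ with
$$
\psi_*[Y]=\pm[S_1\cap\dots\cap S_{d-1}].
$$
Homotope $\psi$ to be transverse to $S_d$, and let $\Sigma=\psi^{-1}(S_d)$. This is a closed oriented $k$-manifold. Intersection with $S_d$ defines a homomorphism $H_{k+1}(X)\to H_k(S_d)$, so $\psi_*[\Sigma]=\pm[T]$ in $H_k(S_d)$. If $\mathrm{pr}:S_d\to T$ is the projection, it follows that
$$
q=\mathrm{pr}\circ\psi|_\Sigma:\Sigma\to T\quad\text{has degree }\pm1 .
$$

The map $F$ sends $S_d$ to a face $[-3L,3L]^{d-1}\times T$ and preserves the $T$-coordinate. Contracting the cube shows that $F|_{S_d}\simeq\iota\circ\mathrm{pr}$. Therefore $\iota\circ q$ is homotopic to the restriction of $F\circ\psi:Y\to M$. Consequently:

$(*)$ *If a loop $c$ in $\Sigma$ is null-homotopic in $Y$, then $\iota\circ q\circ c$ is null-homotopic in $M$.*

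*Case $k=1$.* By Gauss–Bonnet, $Y$ is a union of spheres. So $(*)$ applies to each circle of $\Sigma$, and the degree of $q$ on that circle lies in $\ker\iota_*\subset\pi_1(T)=\mathbb Z$. These degrees sum to $\pm1$. Hence $\iota_*$ is trivial, a contradiction.

*Case $k=2$.* Choose a component $\Sigma_0$ of $\Sigma$ on which $q$ has nonzero degree, and let $Y_0$ be the component of $Y$ containing it. By (GL), $\Sigma_0$ has a finite connected cover $\Sigma'$ such that the image $\Gamma$ of $\pi_1(\Sigma')$ in $\pi_1(Y_0)$ is free. The induced map $q':\Sigma'\to T$ still has nonzero degree.

By $(*)$ and the injectivity of $\iota_*$, the homomorphism $q'_*:\pi_1(\Sigma')\to\pi_1(T)$ factors through $\Gamma$. Graphs and tori are aspherical, so $q'$ factors up to homotopy through a graph with fundamental group $\Gamma$. Hence $q'$ has degree zero, a contradiction. ∎

## 4. Proof of the theorem

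Assume that $m\le0$. We show that $M$ is isometric to $\mathbb R^d\times T$ and that $m=0$.

### Step 1. The metric is Ricci-flat

Suppose not. Choose $K=M_s$, with $s\ge r_0+1$, whose interior contains a point where $\operatorname{Ric}_g\ne0$. We claim that there are a metric $h$ on $K$, equal to $g$ near $\partial K$, and a number $\lambda>0$ such that
$$
\int_K\big(|\nabla u|_h^2+R_hu^2\big)\,\mathrm dv_h\ge\lambda\int_Ku^2\,\mathrm dv_h\qquad\text{for all }u\in C^\infty(K). \tag{5}
$$

If $R_g\not\equiv0$ on $K$, take $h=g$. The first Neumann eigenvalue of $-\Delta+R_g$ is positive, because otherwise its eigenfunction would be constant and would vanish where $R_g>0$.

If $R_g\equiv0$ on $K$, take $h=g-t\varphi\operatorname{Ric}_g$ with $t>0$ small. Here $\varphi\ge0$ is smooth, is supported in the interior of $K$, and satisfies $\varphi\operatorname{Ric}_g\not\equiv0$. Then $|R_h|\le Ct$, and the first variation of total scalar curvature gives
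$$
\int_KR_h\,\mathrm dv_h=t\int_K\varphi|\operatorname{Ric}_g|^2\,\mathrm dv_g+O(t^2)\ge2ct
$$
for some $c>0$. Write $u=a+v$, where $a$ is the mean of $u$ with respect to $h$, and let $\|\cdot\|$ be the norm of $L^2(K,h)$. The Poincaré inequality gives $\|\nabla u\|^2\ge c'\|v\|^2$ with $c'>0$. So the left side of (5) is at least
$$
c'\|v\|^2+2cta^2-Ct|a|\,\|v\|-Ct\|v\|^2\ \ge\ cta^2+(c'-C't)\|v\|^2 .
$$
All these constants are independent of $t$. Fixing a small $t$ proves (5).

Now let $L>s$. Give $Q_L$ the metric equal to $h$ on $K$ and to $g^L$ elsewhere, and give $X_L$ the induced metric. Let $u>0$ be a first eigenfunction of the conformal Laplacian $-\frac{4(n-1)}{n-2}\Delta+R$ on $X_L$. Its eigenvalue is nonpositive, since otherwise the conformal factor $u^{4/(n-2)}$ would give a PSC metric, contrary to Lemma 3. As $\frac{4(n-1)}{n-2}>2$, on at least one copy of $Q_L$ we have
$$
\int_{Q_L}\big(2|\nabla u|^2+Ru^2\big)\le0 .
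$$

On the other hand, $R\ge0$ on $Q_L\setminus(K\cup A_L)$. So (5) and Lemmas 1 and 2 give
$$
\begin{aligned}
\int_{Q_L}\big(2|\nabla u|^2+Ru^2\big)
&\ge\int_{Q_L}|\nabla u|^2+\lambda\int_Ku^2-CL^{-\mu-2}\int_{A_L}u^2\\
&\ge(1-C\varepsilon_L)\int_{Q_L}|\nabla u|^2+(\lambda-C\varepsilon_L)\int_Ku^2 .
\end{aligned}
$$
This is positive for large $L$, a contradiction. Hence $\operatorname{Ric}_g\equiv0$.

### Step 2. We have $(d-2)m=0$

By (2), and by (3) with $m$ constant,
$$
0=\operatorname{Ric}_g(\nu,\nu)=-(d-1)(d-2)\,m\,r^{-d}+O(r^{-\mu-2}).
$$
Since $\mu+2>d$, this forces $(d-2)m=0$. In particular, the Ricci bound of Lemma 1 holds.

### Step 3. There is a nonconstant function on $M$ with zero Hessian

Fix $K=M_{r_0+1}$, and give $X_L$ the metric induced by $g^L$. Let $\omega$ be the harmonic $1$-form on $X_L$ whose periods are the intersection numbers with the two-sided hypersurface $S_1$. It is nonzero, because a coordinate circle in $S_2\cap\dots\cap S_d$ crosses $S_1$ exactly once. It is exact on each copy of $Q_L$, because any loop in that copy can be pushed into its interior, which misses $S_1$.

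Bochner's formula gives
$$
\int_{X_L}\big(|\nabla\omega|^2+\operatorname{Ric}(\omega,\omega)\big)=0 .
$$
So among the copies of $Q_L$ on which $\omega\not\equiv0$, there is one whose contribution to this integral is nonpositive. On that copy the Ricci tensor vanishes outside $A_L$. Apply Lemma 1, and then Lemma 2 with $u=|\omega|$, noting that $|\nabla|\omega||\le|\nabla\omega|$. We get
$$
\int_{Q_L}|\nabla\omega|^2\le CL^{-\mu-2}\int_{A_L}|\omega|^2\le C\varepsilon_L\Big(\int_K|\omega|^2+\int_{Q_L}|\nabla\omega|^2\Big).
$$
For large $L$ the last term can be absorbed, so
$$
\int_{Q_L}|\nabla\omega|^2\le C\varepsilon_L\int_K|\omega|^2. \tag{6}
$$
If $\omega$ vanished on $K$, then by (6) it would be parallel on $Q_L$, and hence zero there. We may therefore rescale $\omega$ and write it on $Q_L$ as $\mathrm df_L$, where
$$
\int_Kf_L=0,\qquad\int_K|\nabla f_L|^2=1,\qquad\int_{Q_L}|\nabla^2f_L|^2\le C\varepsilon_L .
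$$

Fix $M_s\supset K$. On this set $g^L=g$ once $L>s$. We have the Poincaré inequality
$$
\int_{M_s}|w-w_K|^2\le C_s\int_{M_s}|\nabla w|^2,
$$
where $w_K$ is the mean of $w$ over $K$. Applying it first to $w=|\nabla f_L|$ and then to $w=f_L$ shows that the $f_L$ are bounded in $W^{2,2}(M_s)$.

By Rellich's theorem and a diagonal argument, along a sequence $L\to\infty$ the $f_L$ converge weakly in $W^{2,2}_{\rm loc}(M)$ and strongly in $W^{1,2}_{\rm loc}(M)$. The limit $f$ satisfies $\nabla^2f=0$ and $\int_K|\nabla f|^2=1$. It is harmonic, and therefore smooth.

### Step 4. The manifold is the flat product, and $m=0$

The vector field $\nabla f$ is parallel and nonzero. Its flow $\Phi_t$ consists of isometries, and $f\circ\Phi_t=f+t|\nabla f|^2$. Fix $p\in M$. The points $p_j=\Phi_j(p)$ leave every compact set, so for large $j$ we may write $p_j=(x_j,y_j)$ with $|x_j|\to\infty$.

Fix $\rho>0$. By (1) and (2), on $\{|x-x_j|\le\rho\}\times T$ the metric $g$ differs by $o(1)$ from the metric obtained by freezing the coefficients of $g_m$ at $x_j$. This frozen metric is isometric to the flat product $\mathbb R^d\times T$. Hence $(M,p_j)$ converges to $\mathbb R^d\times T$ in the pointed Gromov–Hausdorff sense. But every $(M,p_j)$ is isometric to $(M,p)$. By uniqueness of the limit, $M$ is isometric to $\mathbb R^d\times T$.

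If $d\ge3$, Step 2 already gives $m=0$. If $d=2$, the conical form of (1), together with (2), gives
$$
\operatorname{vol}B(p,\rho)=(\beta+o(1))\,\pi\rho^2\operatorname{vol}(T)\qquad\text{as }\rho\to\infty .
$$
In $\mathbb R^2\times T$ the same formula holds with $1$ in place of $\beta$. So $\beta=1$, that is, $m=0$.

We have shown that $m<0$ is impossible, and that $m=0$ implies that $M$ is the flat product. Conversely, suppose that $M$ is isometric to the product of $\mathbb R^d$ and a flat torus. Then it is Ricci-flat and carries a nonconstant function with zero Hessian. The deduction of $m=0$ in Steps 2 and 4 uses only these two facts and (2), with no assumption on the sign of $m$. Hence $m=0$. ∎

**Remark.** The restriction $n\le7$ enters only through (SY). For $k=1$, Lemma 3 needs only that the two-dimensional class in (SY) is represented by spheres. This is the Schoen–Yau–Schick obstruction, which is the main result, in all dimensions, of the recent preprint [J]. Granting that result, the proof above gives the ALF case in every dimension.
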